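# Robust Scheduling on Uniform Machines Without Load Error

Claude

*Autonomous unpublished manuscript*

### Tight Bounds on the Migration Factor

**Abstract.** We study online scheduling on uniform machines where jobs are inserted and deleted, and an update of size $p$ allows jobs of total size $\beta p$ to be reassigned. Brinkop, Fischer and Jansen gave approximation schemes for this setting that incur an additive load error $O(\varepsilon p_{\max})$, need $p_{\max}$ in advance, and bound the migration only in the amortized sense. They asked whether the error can be removed.

For makespan minimization we remove all three restrictions. We give a deterministic $(1+\varepsilon)$-competitive efficient approximation scheme with worst-case migration factor $2^{2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}}$. We also prove a lower bound of $2^{2^{\Omega(\varepsilon^{-1}\log\varepsilon^{-1})}}$, which holds even with amortization. For machine covering the answer is negative: with bounded amortized migration, no competitive ratio below the number of machines is possible.

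## 1 Introduction

This paper asks how much a near-optimal schedule on machines of different speeds must change when one job enters or leaves the instance. Moving a job typically costs an amount proportional to its size, as when data is moved between servers. We therefore compare the total size of the moved jobs with the size of the update.

Formally, there are $m$ machines with rational speeds $s_1\ge\dots\ge s_m>0$, and each job has a positive rational size. A schedule assigns every job to a machine. The *load* of a machine is the total size of its jobs, and its *completion time* is its load divided by its speed. In $Q||C_{\max}$ we minimize the largest completion time, the *makespan*. In $Q||C_{\min}$ we maximize the smallest one.

In the *dynamic* setting, each step inserts or deletes one job. In the *permanent* setting there are only insertions. An algorithm is *$\alpha$-competitive* if its schedule is always within a factor $\alpha$ of the current optimum OPT. It has *migration factor* $\beta$ if, on each update of size $p$, it reassigns jobs of total size at most $\beta p$. It has *amortized* migration factor $\beta$ if this inequality holds after summing over any initial sequence of steps. A *robust EPTAS* is a family of $(1+\varepsilon)$-competitive algorithms with migration factor depending only on $\varepsilon$ and run time $f(\varepsilon)\operatorname{poly}(|I|)$ per step, where $|I|$ is the encoding length of the current instance.

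*Related work.* On identical machines, Sanders, Sivadasan and Skutella [13] obtained ratio $1+\varepsilon$ for permanent makespan minimization with migration factor $2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}$. Skutella and Verschae [14] handled deletions and machine covering with amortized migration. Deppert, Fischer, Mathwieser and Verschae [4] recently proved that migration factor $2^{\Omega(1/\varepsilon)}$ is necessary for the makespan. To our knowledge, this was also the best lower bound for uniform machines.

On uniform machines, Westbrook [15] achieved ratio $8+\varepsilon$ in the dynamic setting with amortized migration. In the permanent setting, Maack [12] achieved $8/3+\varepsilon$ with amortization and $4+\varepsilon$ without it, and asked for an approximation scheme.

The work closest to ours is by Brinkop, Fischer and Jansen [2]. For both dynamic objectives they obtain ratio $1+\varepsilon$ up to an additional load error $O(\varepsilon p_{\max})$, with amortized migration factor $2^{O(\varepsilon^{-1}\log\varepsilon^{-1}\log\log\varepsilon^{-1})}$. Here $p_{\max}$ is the largest size that ever occurs, and it must be known beforehand. On a slow machine this error can exceed the optimal load by any factor. They leave open whether it can be avoided.

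### 1.1 Our contributions

Our main result answers the questions of [2] and [12] for the makespan.

**Theorem 1.** *Dynamic $Q||C_{\max}$ has a deterministic robust EPTAS with non-amortized migration factor $2^{2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}}$ and run time $2^{2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}}\operatorname{poly}(|I|)$ per step. It has no additional load error and needs no advance information about the jobs.*

This migration factor is one exponential larger than that of [2]. The increase is unavoidable, and Theorem 1 is optimal up to the constant in the top exponent.

**Theorem 2.** *For sufficiently small $\varepsilon$, every $(1+\varepsilon)$-competitive algorithm for dynamic $Q||C_{\max}$ has amortized migration factor $2^{2^{\Omega(\varepsilon^{-1}\log\varepsilon^{-1})}}$. The same bound holds for the non-amortized migration factor in the permanent setting.*

For machine covering, the load error cannot be removed at any price.

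**Theorem 3.** *Let $m\ge2$ and $1\le\alpha<m$. No $\alpha$-competitive algorithm for dynamic $Q||C_{\min}$ on $m$ machines has an amortized migration factor depending only on $m$ and $\alpha$.*

Both lower bounds hold regardless of run time, and even if $p_{\max}$ is known.

The central step towards Theorem 1 is a gluing lemma. It says that the placement of big jobs can be fixed, at a loss of $1+O(\varepsilon)$, after looking at only a bounded range of smaller sizes. This lets us split the instance into subproblems with boundedly many job sizes, where sensitivity arguments apply. The construction for Theorem 2 transmits a decision across exponentially many size scales and amplifies it at each one.

*Organization of this paper.* Section 2 collects notation and tools. Section 3 describes the algorithm and derives Theorem 1. Section 4 presents the lower bounds, and Section 5 lists open problems. The technical proofs are in Appendices A–E.

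## 2 Preliminaries

### 2.1 Notation

We write $z^+=\max\{z,0\}$. All constants hidden by $O(\cdot)$ are absolute. For Theorem 1 it suffices to reach ratio $1+O(\varepsilon)$, where $\varepsilon$ is a sufficiently small power of $1/2$. We round all job sizes up to the grid of Berndt et al. [1],
$$\mathcal G=\{2^e(1+k\varepsilon): e,k\in\mathbb Z,\ 0\le k<1/\varepsilon\}.$$
This changes sizes by a factor of at most $1+\varepsilon$. If $\theta$ is a power of two, then every grid value $q\ge\theta$ is a multiple of $\varepsilon\theta$. Moreover,
$$\sum_{q\in\mathcal G,\ q\le z}q\le 3z/\varepsilon. \tag{1}$$

A *job vector* $\nu$ gives the number $\nu_q$ of jobs of each size $q$. A *placement* $x$ gives the number $x(q,i)$ of jobs of size $q$ on machine $i$. We measure both by *volume*:
$$\|\nu\|=\sum_q q|\nu_q|,\qquad \|x\|=\sum_{q,i}q|x(q,i)|.$$
For tuples we add the norms. A map $\Phi$ between such objects is *$F$-stable* if $\|\Phi(a)-\Phi(a')\|\le F\|a-a'\|$. It suffices to check this when $a'$ arises from $a$ by adding one job. Stability constants multiply under composition.

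### 2.2 Sensitivity Tools

**Lemma 4 (Cook, Gerards, Schrijver and Tardos [3]).** *Let $A$ be an integer matrix with $n$ columns whose subdeterminants have absolute value at most $\Delta$. Suppose $z$ is an integer solution of $Az\le b$, and $Az'\le b'$ has an integer solution. Then it has one with $\|z-z'\|_\infty\le n\Delta(\|b-b'\|_\infty+2)$.*

The next lemma is a variant of $N$-fold sensitivity [11] and of the exact approach in [2]. We prove it in Appendix E.

**Lemma 5 (Bounded Range of Sizes).** *Fix $d$ job types whose sizes, not necessarily distinct, lie in $\{u,2u,\dots,Qu\}$. There is a $(2dQ)^{O(d)}$-stable map* Balance *that takes free jobs of these types and a fixed placement of further such jobs, and adds the free jobs to the placement. Its makespan is within a factor $1+\varepsilon$ of the best such extension. Its run time is $(2dQ)^{O(d^2)}$ times a polynomial in the number of jobs and the encoding length.*

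## 3 Construction of the robust algorithm

We construct a stable map from job vectors to near-optimal placements. It never uses an estimate of OPT, since a single update can change OPT drastically. It first *pins* the jobs whose exact position matters, and then fills in the others.

### 3.1 Part 1: pinning jobs

The structural basis is the following lemma, proved in Appendix A.

**Lemma 6 (Gluing).** *There is an integer $L=2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$ with the following property. Let $\theta$ be a power of two. Let $X,Y$ be placements of makespan at most $T$ that contain the same jobs of size greater than $\varepsilon^L\theta$. Then the jobs of $Y$ have a placement of makespan $(1+O(\varepsilon))T$ that agrees with $X$ on all jobs of size greater than $\theta$, and with $Y$ on all machines with $Ts_i\le\varepsilon^L\theta$.*

We cut the size axis into fixed zones, each slightly wider than a factor $\varepsilon^{-L}$. The jobs near a zone boundary are positioned by solving the two adjacent zones together. The interior of each zone is then solved with both of its boundaries fixed. Lemma 6 shows that the independent decisions at the two boundaries are compatible.

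To describe the outcome, put $\eta=\varepsilon^{12}$, $R=\varepsilon^{-30}$ and $s_{m+1}=0$.

**Definition 7 (Extendable Pairs).** A placement $b$ of *pinned* jobs and a vector $\nu'$ of *loose* jobs are *$T$-extendable* if:

- **(P1)** $b$ has makespan at most $T$;
- **(P2)** $b(q,i)\le R$ for all $q,i$;
- **(P3)** for each $e\in\{1,\dots,m+1\}$, the loose jobs of size at least $\eta Ts_e$ and the pinned jobs on machines $i<e$ together have volume at most $T\sum_{i<e}s_i$.

**Lemma 8 (Pinning).** *There is a $2^{\operatorname{poly}(L,1/\varepsilon)}$-stable map that splits any job vector into a $T$-extendable pair, for some $T\le(1+O(\varepsilon))\mathrm{OPT}$. It is computable in time $2^{\operatorname{poly}(L,1/\varepsilon)}\operatorname{poly}(|I|)$.*

The proof is in Appendix B.

### 3.2 Part 2: filling in the loose jobs

By (P3), the loose jobs fit on machines for which they are very small. They could be placed greedily, but we need a stable rule that does not know $T$. We treat them as a fluid, spread it by water-filling over overlapping blocks of machines, and round the result. Appendix C proves the following.

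**Lemma 9 (Filling).** *There is a $2^{\operatorname{poly}(1/\varepsilon)}$-stable, polynomial-time map from pairs $(b,\nu')$ to placements $y$ containing at least $\nu'_q$ jobs of each size $q$. Whenever $(b,\nu')$ is $T$-extendable, $b+y$ has makespan at most $(1+O(\varepsilon))T$.*

### 3.3 Combining both parts

*Proof of Theorem 1.* After each update, apply Lemmas 8 and 9 to the current rounded job vector, and let $x=b+y$. Regard $x(q,i)$ as the number of slots of size $q$ on machine $i$. We keep every job in its own slot of its rounded size.

If a machine now has more jobs than slots of some size, remove the excess jobs. Put them, and the new job if there is one, into free slots. These exist because there are at least as many slots as jobs of each size.

The makespan is at most $(1+O(\varepsilon))\mathrm{OPT}$. The migration is at most $\|x-x_{\rm old}\|$, which by stability is at most $2^{\operatorname{poly}(L,1/\varepsilon)}$ times the size of the update. ∎

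## 4 The Price of Removing the Load Error

### 4.1 Makespan

**Lemma 10 (Two Distant Instances).** *For sufficiently small $\varepsilon$, there are machines, a job set $J$, and two further pairs of jobs $J^+,J^-$ with the following property. Any $(1+\varepsilon)$-approximate schedules for $J\cup J^+$ and $J\cup J^-$ differ on jobs of $J$ whose volume is at least $2^{2^{\Omega(\varepsilon^{-1}\log\varepsilon^{-1})}}$ times the volume of $J^+\cup J^-$.*

The instance, given in Appendix D, consists of stages. From one stage to the next, sizes shrink by a constant factor while the number of machines grows by a factor $2^{\Theta(1/\varepsilon)}$. Each stage has essentially two packings, and the holes it leaves determine the packing of the next stage.

The slack allowed by the approximation is useful only to jobs $\Omega(\log\varepsilon^{-1})$ stages later. It therefore disturbs only a $2^{-\Omega(\varepsilon^{-1}\log\varepsilon^{-1})}$ fraction of each stage, and the initial choice survives for $2^{\Omega(\varepsilon^{-1}\log\varepsilon^{-1})}$ stages.

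*Proof of Theorem 2.* In the permanent setting, insert $J$ and then either $J^+$ or $J^-$. Both final schedules arise from the same schedule for $J$. They therefore differ on volume at most $\beta$ times that of $J^+\cup J^-$, and Lemma 10 bounds $\beta$ from below.

In the dynamic setting, insert $J$ and then alternate between $J^+$ and $J^-$. Every switch costs the volume given by Lemma 10. As the number of switches grows, the allowance earned by inserting $J$ becomes negligible. ∎

### 4.2 Machine covering

*Proof of Theorem 3.* Take one machine of speed $mH$ and $m-1$ machines of speed $1$, where $H$ is large. Insert $m$ jobs of size $H$. The optimum is positive, so each machine must get exactly one of them.

Now insert $m-1$ jobs of size $1$. The optimum becomes at least $1$. The fast machine therefore needs load at least $mH/\alpha>H+m-1$, so it must receive a second job of size $H$. Delete the unit jobs and repeat. Each repetition has update volume $2(m-1)$ and migration at least $H$, and $H$ is arbitrary. ∎

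## 5 Conclusion

The optimal migration factor for $(1+\varepsilon)$-competitive dynamic makespan minimization on uniform machines is $2^{2^{\Theta(\varepsilon^{-1}\log\varepsilon^{-1})}}$, with or without amortization. Dynamic machine covering admits no robust approximation scheme.

Our amortized lower bounds use deletions. It remains open what amortization can achieve in the permanent setting, for either objective. It is also open whether the polynomial factor in our run time can be made polylogarithmic.

## References

1. S. Berndt, M. A. Deppert, K. Jansen, L. Rohwedder. Load balancing: The long road from theory to practice. ALENEX 2022.
2. H. Brinkop, D. Fischer, K. Jansen. Robust scheduling on uniform machines. arXiv preprint, August 2025.
3. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.* 34, 1986. See also A. Schrijver, *Theory of Linear and Integer Programming*, Corollary 17.2a.
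4. M. A. Deppert, D. Fischer, C. Mathwieser, J. Verschae. An exponential lower bound on the migration factor for online makespan scheduling. arXiv:2612.11324, 2026.
5. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16, 2020.
6. L. Epstein, A. Levin. An efficient polynomial time approximation scheme for load balancing on uniformly related machines. arXiv:1202.4072, 2012.
7. V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. *Funct. Anal. Appl.* 14, 1980.
8. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32, 1985.
9. D. S. Hochbaum, D. B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: Using the dual approximation approach. *SIAM J. Comput.* 17, 1988.
10. K. Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.
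11. K. Jansen, A. Lassota, L. Rohwedder. Near-linear time algorithm for $n$-fold ILPs via color coding. *SIAM J. Discrete Math.* 34, 2020.
12. M. Maack. Online load balancing on uniform machines with limited migration. arXiv:2209.00565, 2022.
13. P. Sanders, N. Sivadasan, M. Skutella. Online scheduling with bounded migration. *Math. Oper. Res.* 34, 2009.
14. M. Skutella, J. Verschae. Robust polynomial-time approximation schemes for parallel machine scheduling with job arrivals and departures. *Math. Oper. Res.* 41, 2016.
15. J. Westbrook. Load balancing for response time. *J. Algorithms* 35, 2000.

## A Gluing Two Schedules

In this section we prove Lemma 6. Let $D=\varepsilon^{-1}\log_2\varepsilon^{-1}$ and $L_0=2^{CD}$ for a large integer constant $C$. Put $t=L_0+4$ and $L=t+1$.

### A.1 Some Preliminaries

Scale so that $\theta=1$. If no job is larger than $1$, then $Y$ is the desired placement, so assume otherwise. Set aside the machines with $Ts_i\le\varepsilon^L$ together with their jobs in $Y$. Delete from $X$ all jobs of size at most $\varepsilon^L$. Let $\nu$ be the job vector of what remains of $Y$.

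Give each remaining machine a *capacity* $c_i$, namely $(1+16\varepsilon)Ts_i$ rounded up to $\mathcal G$. As in [9], a size or capacity has *level* $\ell$ if it lies in $(\varepsilon^{\ell+1},\varepsilon^\ell]$. Each level contains $D$ grid values. A job is *large* on a machine of level $\lambda$ if its own level is $\lambda$ or $\lambda+1$. Let $S_\ell$ be the total capacity of the machines of level at most $\ell$. Since some job exceeds $1$, we have $S_\ell\ge1$ for $\ell\ge-1$.

A *skeleton* is a placement that respects the capacities and in which all jobs are large. Let $w^\lambda$ be its job vector on the machines of level $\lambda$. Define
$$E_\ell=\sum_{q\text{ of level }\ell}q\,(w^{\ell-1}_q+w^\ell_q-\nu_q)^+,$$
$$U_\ell=\Big(\sum_{q\text{ of level}\le\ell}q\,(\nu_q-w^{\ell-1}_q-w^\ell_q)-S_{\ell-2}\Big)^+.$$
We call $E_\ell+U_\ell$ the *defect* at level $\ell$. It is a convex function of $(w^{\ell-1},w^\ell)$, and it is $2$-Lipschitz with respect to volume.

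The large jobs of $X$ and $Y$ form skeletons $w_X$ and $w_Y$. Every job of level at most $\ell$ is either on a machine of level at most $\ell-2$, or large on a machine of level $\ell-1$ or $\ell$. Hence $w_Y$ has defect zero everywhere, and $w_X$ has defect zero at all levels $\ell\le t$.

**Proposition 11 (Completing a Skeleton).** *Lemma 6 holds if some skeleton agrees with that of $X$ on the machines of level at most $3$ and has defect $O(\varepsilon)S_{\ell-2}$ at every level $\ell$.*

*Proof.* Delete surplus jobs so that all $E_\ell$ vanish. This increases $U_\ell$ by at most $E_{\ell-1}+E_\ell=O(\varepsilon)S_{\ell-2}$. Add the missing jobs of size greater than $1$ as in $X$. They go to machines of negative level, so the capacities are still respected.

Now insert the missing jobs in the order of their levels $\ell=0,1,\dots$. Put each on a machine of level at most $\ell-2$ with the least ratio of load to capacity. During the treatment of level $\ell$, these machines hold only jobs of level at most $\ell$. Their load, together with all missing jobs of level $\ell$, is at most $S_{\ell-2}+U_\ell=(1+O(\varepsilon))S_{\ell-2}$. So the chosen machine exists and has load at most $(1+O(\varepsilon))c_i$. The new job adds at most $\varepsilon c_i$. ∎

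Let $\gamma_\ell=S_{\ell-2}/S_{\ell-1}$. We distinguish two cases according to the sum of the $L_0$ numbers $\gamma_5,\dots,\gamma_t$.

### A.2 Case 1: the capacities grow slowly

Suppose $\sum_{\ell=5}^t\gamma_\ell\ge1/\varepsilon$. Choose numbers $\varphi_\lambda$ that equal $1$ for $\lambda\le4$, equal $0$ for $\lambda\ge t$, and satisfy $0\le\varphi_{\ell-1}-\varphi_\ell\le\varepsilon\gamma_\ell$ in between. Put
$$w^\lambda=\varphi_\lambda w_X^\lambda+(1-\varphi_\lambda)w_Y^\lambda.$$
If $\varphi_{\ell-1}$ were equal to $\varphi_\ell$, the defect at level $\ell$ would be zero by convexity. Since $\|w_X^{\ell-1}-w_Y^{\ell-1}\|\le2S_{\ell-1}$, it is at most $4\varepsilon\gamma_\ell S_{\ell-1}=4\varepsilon S_{\ell-2}$.

It remains to round the levels $4<\lambda<t$. Consider all ways to obtain $w^\lambda$ by giving each machine of level $\lambda$ its own convex combination of its two skeleton contents. They form a nonempty subset of a cube, defined by $2D$ equations. At a vertex, at most $2D$ machines are fractional. Leave these machines empty. This changes $w^\lambda$ by volume at most $2D\varepsilon^\lambda\le\varepsilon$, so Proposition 11 applies.

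### A.3 Case 2: the capacities grow quickly

Otherwise, the inequality of arithmetic and geometric means gives
$$S_3/S_{t-1}=\prod_{\ell=5}^t\gamma_\ell\le(\varepsilon L_0)^{-L_0}. \tag{2}$$

We describe skeletons by the merge formulation of Jansen [10], which builds on [1]. For machine level $\lambda$, allow two operations on objects whose sizes, before and after, are grid values of level $\lambda$ or $\lambda+1$:

- merge two objects and round the sum up to $\mathcal G$;
- enlarge one object to the next grid value.

Introduce a nonnegative integer variable for each operation. For each such size $q$, require
$$w_q^\lambda+\text{produced}(q)-\text{consumed}(q)\le\#\{\text{machines of level }\lambda\text{ and capacity }q\}. \tag{3}$$

Any solution of (3) yields a packing of $w^\lambda$. Go through the sizes in increasing order and feed the operations, using empty objects if the supply runs out. Put each leftover object on its own machine of that capacity.

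Conversely, $w_X^\lambda$ and $w_Y^\lambda$ extend to solutions of (3); we repeat the argument of [10]. On each machine, merge objects $2^e(1+k\varepsilon)$ and $2^e(1+k'\varepsilon)$ with $k\equiv k'\pmod2$ as long as possible. These merges are exact and leave at most two objects in each interval $[2^e,2^{e+1})$. Merge the remaining objects in increasing order. By induction, the running object has size at most $2^{e+3}$ after interval $e$, and that interval causes rounding error at most $\varepsilon2^{e+3}$. The total error is at most $16\varepsilon Ts_i$, so the final object can be enlarged to $c_i$.

Now form one integer program consisting of (3) for $4\le\lambda\le t$ and the linear inequalities expressing $E_\ell=U_\ell=0$ for $4\le\ell\le t$. The vector $w^3$ belongs to the right-hand side. For $w^3=w_Y^3$ the program has a solution given by $Y$, and for $w^3=w_X^3$ it has one given by $X$.

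The program has $O(D^2L_0)$ variables and, besides nonnegativity, $O(DL_0)$ rows. Dividing the row for $U_\ell$ by $\varepsilon^{\ell+2}$ makes its coefficients integers of absolute value at most $\varepsilon^{-3}$. If these $L_0+1$ rows are then multiplied by $\varepsilon^3$, every column has $\ell_1$-norm at most $4$ outside the nonnegativity rows. By Hadamard's inequality, all subdeterminants of the integer matrix are at most
$$4^{O(DL_0)}\varepsilon^{-3(L_0+1)}=2^{O(DL_0)}.$$

The two right-hand sides differ by at most $\varepsilon^{-6}S_3$ in each entry. Lemma 4 therefore gives a solution for $w^3=w_X^3$ with $\|w^t-w_Y^t\|\le2^{O(DL_0)}S_3$. By (2), this is at most $\varepsilon S_{t-1}$ if $C$ is large enough.

Use the skeleton of $X$ on machine levels up to $3$, this solution on levels $4,\dots,t$, and the skeleton of $Y$ on the remaining levels. The defect vanishes except at level $t+1$, where it is at most $2\varepsilon S_{t-1}$. Proposition 11 completes the proof of Lemma 6. ∎

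## B Technical Details of the Pinning Procedure

In this section we prove Lemma 8. Let $M=L+50$, and for $k\in\mathbb Z$ put
$$\theta_k=\varepsilon^{Mk},\qquad \theta'_k=\varepsilon^{16}\theta_k,\qquad f_k=\varepsilon\theta_k,\qquad u_k=\varepsilon^{-13}\theta_k.$$
*Zone* $k$ consists of the jobs with size in $(\theta_{k+1},\theta_k]$. Those larger than $\theta'_k$ form *separator* $k$, and the others form the *interior* of the zone. Let $V_k$ be the volume of zone $k$, and let $W_k=\sum_{j<k}V_j$.

### B.1 Representing Larger Jobs

A subproblem for zone $k$ must know roughly how much room the larger jobs occupy. Passing it $W_k$ would let one update disturb unboundedly many subproblems. We use a slightly leaking counter instead.

Put $N_k=(V_k+V_{k+1}+V_{k+2})/\varepsilon$. Let $A_k=0$ up to and including the first nonempty zone, and define
$$a_k=\min\{A_k,N_k\},\qquad A_{k+1}=A_k-\varepsilon^2a_k+V_k,$$
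$$B_k=f_k\lfloor a_k/f_k\rfloor,\qquad B'_k=\min\{B_k,\ B_{k-1}+V_{k-1}\}.$$
Both $B_k$ and $B_k'$ are multiples of $f_k$.

**Proposition 12 (Ballast).** *We have $B_k\le W_k$ and*
$$B'_k\ge\min\{W_k,(V_k+V_{k+1})/\varepsilon\}-5\varepsilon W_k. \tag{4}$$
*Adding a job of size $p$ changes the sequences $(B_k)$ and $(B'_k)$ by at most $\varepsilon^{-O(M)}p$ in the $\ell_1$-norm.*

*Proof.* We have
$$0\le W_k-A_k=\varepsilon^2\sum_{j<k}a_j\le\varepsilon^2\Big(\sum_{j\le k-3}N_j+2W_k\Big)\le4\varepsilon W_k.$$
If $W_k>0$, then $f_k\le\varepsilon W_k$. Thus $B_k\ge\min\{W_k,N_k\}-5\varepsilon W_k$. Applying this for $k$ and $k-1$ gives (4).

Both $a_k$ and $A_{k+1}$ are nondecreasing in $A_k$. So if some $A_j$ changes by $\delta$, all later $A_k$ and $a_k$ move in the same direction, and the recurrence shows that the $a_k$ change by at most $|\delta|/\varepsilon^2$ in total.

A job of size $p$ in zone $j$ changes $V_j$ by $p$ and three of the $N_k$ by $p/\varepsilon$ each. Applying these changes one at a time changes $(a_k)$ by at most $p/\varepsilon^2+6p/\varepsilon$. Only indices $k\ge j-2$ are affected, so rounding adds at most $\sum_{k\ge j-2}f_k\le\varepsilon^{-3M}p$. ∎

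### B.2 The Procedure

Perform each of the following steps for all $k$.

1. Apply Balance to zones $k-1$ and $k$ together with *ballast*: auxiliary jobs of size $f_{k-1}$ and total volume $B_{k-1}$. Call the result $x^k$.
2. For each size in separator $k$ and each machine, pin the jobs that $x^k$ puts there, up to a maximum of $R$. Call this placement $\pi^k$. Let $Z_k$ be the volume of the unpinned jobs of separator $k$.
3. Apply Balance again and call the result $y^k$. The fixed jobs are $\pi^{k+1}$ and all of separator $k$, placed as in $x^k$. The free jobs are the interior of zone $k$, ballast jobs of size $f_k$ and total volume $B'_k$, and $\lceil Z_{k+1}/u_{k+1}\rceil$ auxiliary *bundles* of size $u_{k+1}$.
4. For each interior size of zone $k$ and each machine, pin the jobs that $y^k$ puts there, up to a maximum of $1/\eta$.

Auxiliary jobs have their own types and are never pinned. All unpinned real jobs are loose. Property (P2) is immediate.

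Each call of Balance has $d=O(MD)$ and $Q=\varepsilon^{-O(M)}$. Truncating multiplicities is $1$-stable, and a change of one separator job changes the number of bundles by at most one. With Proposition 12, the procedure is thus a composition of a constant number of $2^{\operatorname{poly}(M,1/\varepsilon)}$-stable maps. For $n$ jobs there are $O(n)$ nonempty calls, each with $O(n/\varepsilon^2)$ jobs. This gives the run time.

**Proposition 13 (Makespan of the Subproblems).** *All $x^k$ and $y^k$ have makespan at most $(1+O(\varepsilon))\mathrm{OPT}$.*

*Proof.* In an optimal schedule, cut the jobs of the zones before $k-1$ into pieces of size $f_{k-1}$. Since $B_{k-1}\le W_{k-1}$, this shows that $x^k$ has makespan at most $(1+\varepsilon)\mathrm{OPT}$.

For $y^k$ we build two placements of makespan at most $T_1=(1+\varepsilon)^2\mathrm{OPT}$.

- To obtain $X$, take $x^k$, cut its ballast and zone $k-1$ into pieces of size $f_k$, and keep pieces of volume $B'_k$.
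- To obtain $Y$, take $x^{k+1}$, reduce its ballast to volume $B'_k$, and delete the interior of zone $k+1$. On each machine, replace the unpinned jobs of separator $k+1$ by bundles, rounding up. A machine with such jobs has load above $R\theta'_{k+1}=u_{k+1}/\varepsilon$, so its load grows by a factor of at most $1+\varepsilon$. Discard surplus bundles.

Then $Y$ contains exactly the jobs of step 3. Since $u_{k+1}\le\varepsilon^L\theta'_k$, Lemma 6 applies with $\theta=\theta'_k$. The glued placement has separator $k$ where $x^k$ has it, and it agrees with $Y$ on the machines with $T_1s_i\le\varepsilon^L\theta'_k$.

On the other machines, move the jobs of $\pi^{k+1}$ back to their prescribed positions. By (1), this adds load at most $3R\theta_{k+1}/\varepsilon\le\varepsilon^{L+1}\theta'_k\le\varepsilon T_1s_i$. We have found an extension of the fixed jobs of step 3 with makespan $(1+O(\varepsilon))\mathrm{OPT}$, and Lemma 5 gives the claim. ∎

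### B.3 Extendability

Let $T_0\ge\mathrm{OPT}$ be the bound from Proposition 13, and put $c_i=T_0s_i$. We show (P1) and (P3) for $T=(1+6\varepsilon)T_0$.

Fix a machine $e$, and choose $k$ with $f_{k+1}\le c_e<f_k$. By (1), the pinned jobs of size at most $\theta'_{k+1}$ on any one machine have volume at most
$$\frac{3\theta'_{k+1}}{\eta\varepsilon}+\frac{3R\theta_{k+2}}{\varepsilon}\le\varepsilon f_{k+1}\le\varepsilon c_e. \tag{5}$$
No job larger than $\theta_k$ is pinned on $e$, and all its other pinned jobs are on $e$ in $y^k$. Its pinned load is therefore at most $(1+\varepsilon)c_e$. This proves (P1).

For (P3), put $\Gamma=\sum_{i<e}c_i$. We bound the volume of the pinned jobs on machines $i<e$ and the loose jobs of size at least $\eta c_e$. They fall into three parts.

- *Jobs of size at most $\theta'_{k+1}$.* Since $\eta c_e>\theta'_{k+1}$, only pinned ones count. By (5) they contribute at most $\varepsilon\Gamma$.
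- *Jobs in zones before $k$.* They contribute at most $W_k$. They are larger than $c_e$, so an optimal schedule shows that $W_k\le\Gamma$.
- *Jobs in zone $k$ or separator $k+1$.* Call their contribution $\Xi$. Clearly $\Xi\le V_k+V_{k+1}$.

We claim that $\Xi+B'_k\le\Gamma$, and compare with the load of $y^k$ on the machines $i<e$. The counted pinned jobs are there. So is the ballast, since $f_k>c_e$. A counted loose job of zone $k$ is on a machine holding more than $1/\eta$ jobs of its size. That machine has load above $c_e$ and hence precedes $e$. Finally, if any loose job of separator $k+1$ counts, then $c_e\le\theta_{k+1}/\eta<u_{k+1}$. In that case all bundles are on machines $i<e$, and their volume is at least $Z_{k+1}$. This proves the claim.

If $V_k+V_{k+1}\le\varepsilon W_k$, then $W_k+\Xi\le(1+\varepsilon)\Gamma$. Otherwise (4) and the claim give $W_k+\Xi\le(1+5\varepsilon)\Gamma$. So (P3) holds for $e\le m$. For $e=m+1$ it is the volume bound for an optimal schedule. This proves Lemma 8. ∎

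## C Filling in the Loose Jobs

In this section we prove Lemma 9. Put $c=\varepsilon^{-3}$, $K=\varepsilon^{-5}$ and $\kappa=\varepsilon^2/R$. The value $T$ appears only in the analysis.

### C.1 Groups and Classes

We partition the machines into consecutive *groups*. Group $1$ is machine $1$. Let $P_g$ be the total speed of groups $1,\dots,g$, with $P_g=0$ for $g\le0$. Group $g+1$ is the shortest following run of machines with total speed at least $\varepsilon P_g$. If there is none, then $g=G$ is the last group, and the remaining machines receive no loose jobs.

Let group $g$ have $m_g$ machines, total speed $S_g\ge\varepsilon P_g/2$, and smallest speed $\sigma_g$. Put $\sigma_{G+1}=0$. Apply (P3) to the last machine of group $g+1$, or to $e=m+1$ if $g=G$. In terms of volume this gives
$$(\text{loose jobs of size}\ge\eta T\sigma_{g+1})+(\text{pinned jobs on groups}\le g)\le(1+\varepsilon)TP_g. \tag{6}$$

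Let $r_0=0$, $r_G=\infty$, and $r_g=\lceil KP_g/\sigma_{g+1}\rceil$ otherwise. Number the loose jobs of each size $1,2,\dots$. Those with numbers in $(r_{g-1},r_g]$ have *class* $g$. If a job of size $q$ has class $g$, then
$$q\le2T\sigma_g/K. \tag{7}$$
This is clear if $q<\eta T\sigma_g$, which (P3) guarantees for $g=1$. Otherwise, (6) for $g-1$ gives $qr_{g-1}\le(1+\varepsilon)TP_{g-1}$, and (7) follows.

### C.2 Water-Filling

We use an averaged form of the shifting technique [8]; see [6] for another use on uniform machines. For each integer $a$, the groups with index in $[a,a+c)$ form a *block*. Every group lies in $c$ blocks. We run the following process separately in each block.

The *vessels* are the machines of the block and, for each of its groups $g$, a *spare* vessel of speed $\varepsilon S_g$ belonging to that group. All start empty. The *height* of a vessel is its load divided by its speed. There is one round for each $q\in\mathcal G$, in decreasing order:

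1. The pinned jobs of size $\kappa q$ arrive on their machines.
2. For each group $g$ of the block in turn, the volume of the class-$g$ jobs of size $q$ is *poured* into the block's vessels in groups $\le g$, always raising the lowest ones.

Only polynomially many rounds are nonempty. The spare vessel is always a lowest vessel of its group. Denote its height by $H_g$.

**Proposition 14 (Heights).** *In the block starting at $a$, we always have $H_g\le\bar H_g:=h_g+12\varepsilon T$, where $h_g=(1+\varepsilon)TP_g/(P_g-P_{a-1})$. The average of $\bar H_g$ over the $c$ blocks containing $g$ is $(1+O(\varepsilon))T$.*

*Proof.* Call a pour of class $g$ *late* if $q<\eta T\sigma_{g+1}$. By (6), a pour of class $g$ that is not late ends at height at most $h_g$. A late pour of volume $v$ ends at height at most $H_g+v/(\varepsilon S_g)$.

A pour affects no group after its own, and $h_g$ is nonincreasing in $g$. By induction, each $H_g$ exceeds $h_g$ by at most the sum of the terms $v/(\varepsilon S_{g'})$ over the late pours so far, where $g'$ is the class of the pour. By (1), the late pours of class $g'$ have total volume at most
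$$r_{g'}\cdot3\eta T\sigma_{g'+1}/\varepsilon\le12\varepsilon^5TS_{g'},$$
and class $G$ has none. Summing over at most $c$ classes gives $12\varepsilon T$.

For $a=g-j+1$ we have $P_g\ge(1+\varepsilon j)P_{a-1}$, so $P_g/(P_g-P_{a-1})\le1+1/(\varepsilon j)$. The average of this over $j=1,\dots,c$ is $1+O(\varepsilon)$. ∎

**Proposition 15 (Stability of Water-Filling).** *Adding a loose or pinned job of size $p$ changes the poured amounts in a block by at most $(1+8/\varepsilon^2)^cp$, summed over all pours and vessels.*

*Proof.* Add the volume $p$ continuously, in its proper round. All quantities are continuous and piecewise linear in the added volume. It thus suffices to bound derivatives on an open interval where the set of vessels receiving fluid in each pour is constant.

Let $d_v$ be the derivative of the height of vessel $v$. Just after the perturbed operation, $\sum_vs_v|d_v|=1$. Each later pour replaces the $d_v$ on its receiving set by their speed-weighted mean $\bar d$. Its contribution to the sum in question is $\mu=\sum s_v|d_v-\bar d|$, taken over the receiving set. Consider the potentials
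$$\Psi_g=\frac1{P_g}\sum_{u,v\text{ in groups}\le g}s_us_v|d_u-d_v|,$$
each of which is initially at most $4$.

Let $g$ be the last group that receives fluid in a pour. Then its spare vessel receives fluid, so the receiving set has speed at least $\varepsilon^2P_g/2$. The terms of $\Psi_g$ inside this set vanish after the pour, and by convexity the other terms do not grow in total. So $\Psi_g$ drops by at least $\varepsilon^2\mu/2$. Likewise, $\Psi_{g'}$ does not grow for $g'>g$. For $g'<g$ it grows by at most $4\mu$.

Let $\mu_g$ be the total contribution of the pours whose last receiving group is $g$. We obtain $\mu_g\le8\varepsilon^{-2}(1+\sum_{g'>g}\mu_{g'})$. Hence $1+\sum_g\mu_g\le(1+8/\varepsilon^2)^c$. ∎

### C.3 Rounding

Each block will supply slots for a $1/c$ share of the volume poured in it. Fix a block and one of its groups $g$. In round $q$, let $\Delta_q$ be the increase of $H_g$, and let $Y_q$ be the volume poured into the group, including its spare vessel.

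To *deal* $n$ items to the group, repeatedly give one to a machine with the least ratio of items to speed, breaking ties by index. Machine $i$ gets at most $ns_i/S_g+1$ items, and increasing $n$ by one adds exactly one item.

Each machine also has a *filter*, which keeps a debt, initially zero. In each round the debt first grows by $1/c$ times the pinned volume arriving on the machine. An *offer* is then used to pay off the debt, and what remains of the offer *passes*. With offers $s_i\Delta_q/c$, the debt equals $1/c$ times the load of $i$ above height $H_g$. The amount passing is then exactly $1/c$ times the fluid that $i$ receives.

The identity $|z^+-w^+|+|(-z)^+-(-w)^+|=|z-w|$ gives, by induction over the rounds:

> **(F)** The total absolute change of the amounts passed is at most the total absolute change of the offers and debt increments.

In round $q$ we create slots of size $q$ as follows.

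1. Deal $\lfloor S_g\Delta_q/(cq)\rfloor$ tokens of size $q$. Offer each machine's token volume to its filter.
2. If an amount $z$ passes on a machine, give that machine $\lfloor z/q\rfloor$ *regular* slots.
3. If the group has fewer than $\lceil Y_q/(cq)\rceil$ regular slots, deal the difference as *extra* slots.

Let $y$ consist of all slots from all blocks. Every loose job is poured in $c$ blocks, so $y$ has at least $\nu'_q$ slots of size $q$. The computation takes polynomial time.

*Stability.* An added job of size $p$ affects at most $c$ blocks, and only rounds $q\le p/\kappa$. By Proposition 15, the sequences $(S_g\Delta_q)$ and $(Y_q)$ change by $2^{\operatorname{poly}(1/\varepsilon)}p$ in total. By (1), rounding adds at most $3p/(\kappa\varepsilon)$ per sequence.

Next, change the tokens and the pinned job one at a time. A change in round $q$ affects one filter, in rounds $q'\le q$ only. By (F) and (1), it changes the regular slots by volume $O(q/\varepsilon)$. The extra slots change by no more than the two counts that define them. So the map is $2^{\operatorname{poly}(1/\varepsilon)}$-stable.

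*Makespan.* Tokens and slots arise only in rounds with $\Delta_q>0$. By (7), these have $q\le\bar q:=2T\sigma_g/K$. By (1), their sizes sum to at most $\zeta T\sigma_g$, where $\zeta=6\varepsilon^4$.

Let $b_i'$ be the pinned volume on machine $i$ in jobs of size at least $\kappa\bar q$. By (P2) and (1), the remaining pinned volume is at most $3\varepsilon\bar q\le\varepsilon Ts_i$. In the last round in which anything passes, the debt for $b_i'$ has arrived and has been paid. The regular slots on $i$ from this block therefore have volume at most
$$(s_i\bar H_g-b'_i)/c+\zeta Ts_i.$$
By (P1) this bound is nonnegative, so it also holds if nothing passes.

In round $q$, the actual offers differ from the offers $s_i\Delta_q/c$ by at most $3m_gq$ over the whole group. Rounding in steps 2 and 3 costs at most $2m_gq$ more. By (F), the extra slots have total volume at most
$$\varepsilon S_g\bar H_g/c+5m_g\zeta T\sigma_g\le S_g(\varepsilon\bar H_g/c+5\zeta T),$$
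where the first term accounts for the spare vessel. Machine $i$ is dealt at most $s_i(\varepsilon\bar H_g/c+6\zeta T)$ of this volume.

Sum over the $c$ blocks and add the pinned jobs. Since $c\zeta=6\varepsilon$, Proposition 14 shows that the load is at most $(1+O(\varepsilon))Ts_i$. This proves Lemma 9. ∎

## D Technical Details of the Lower Bound

In this section we prove Lemma 10. A single stage uses digit-encoded sizes and a doubling chain with indices $j,j+1,j+1$, as does the construction of Deppert et al. [4]. The additional work lies in linking stages through their holes and in controlling the errors across stages.

### D.1 The Instance

Let $B=100$ and $\rho=B^{-6}$. Let $N$ be the largest even integer with $\varepsilon\le1/(120B^{11}N)$, and put $\iota=1/(12N)$. There are stages $k=0,\dots,K$, with $K$ chosen below. Put $n_k=2^{Nk}$. Sizes and speeds in stage $k$ are given in units of $\rho^k$.

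Every job has a letter and a sign, which determine its integer *code*:

| letter | code with sign $-$ | added for sign $+$ |
|---|---|---|
| $u$ | $B^5+B^4$ | $1$ |
| $v$ | $B^5+B^3$ | $1$ |
| $r$ | $B^5+B^2$ | $3$ |
| $t$ | $B^5+B$ | $1$ |

Stage $k$ has the following jobs, where $w$ ranges over $\{u,v\}$:

- for each *index* $0\le j\le N$ and each sign, $2^jn_k$ jobs $w_j^\pm$ of size $\operatorname{code}(w^\pm)+j\iota$;
- for each sign, $(2^N-1)n_k$ jobs $r^\pm$ of size $\operatorname{code}(r^\pm)$;
- $2^Nn_k$ jobs $t^-$ of size $\operatorname{code}(t^-)$, and as many jobs $t^+$ of size $\operatorname{code}(t^+)-\rho$.

For $0\le j\le N$ it has $2^jn_k$ machines of kind $(w,j)$. Each has two *patterns* of equal total code.

- For $j<N$, the patterns are $\{w_j^-,w_{j+1}^-,w_{j+1}^-,r^+\}$ and $\{w_j^+,w_{j+1}^+,w_{j+1}^+,r^-\}$. The speed is their common size.
- For the *output* machines $(w,N)$, the patterns are $\{w_N^-,t^+\}$ and $\{w_N^+,t^-\}$. The speed is the size of the second pattern plus $\rho\operatorname{code}(w^-)$. At makespan $1$, the first pattern leaves exactly the room for a job $w_0^+$ of stage $k+1$, and the second for a job $w_0^-$.

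Let $J^+=\{u_0^-,v_0^+\}$ and $J^-=\{u_0^+,v_0^-\}$, all from stage $0$. Let $J$ consist of all other jobs.

The instance $J\cup J^+$ has a *reference schedule* of makespan $1$. In every stage, the machines $(u,j)$ use the pattern whose $u$-jobs have sign $-$ for even $j$ and sign $+$ for odd $j$. The machines $(v,j)$ do the opposite. For $k\ge1$, the remaining jobs $u_0^+$ and $v_0^-$ of stage $k$ fill the output machines of stage $k-1$. Reversing all signs gives the reference schedule for $J\cup J^-$.

### D.2 Almost All Machines Use a Pattern

Fix a schedule of makespan at most $1+\varepsilon$ for either instance. In the units of stage $k$, the load of a stage-$k$ machine is below $5B^5$ and exceeds its speed by at most $\rho\iota/2$. In particular, no job fits on a machine of a later stage.

We define the *bins* of stage $k$ inductively. They are the machines of stage $k$ and its *holes*. A bin is *good* if the stage-$k$ jobs in it form one of its patterns, and *bad* otherwise. The holes of stage $k\ge1$ are the good output machines of stage $k-1$. The pattern of a hole is the single job $w_0^\pm$ for which it has room. Stage $0$ gets two imaginary holes, filled with the two absent jobs.

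Let $b_k$ be the number of bad bins of stage $k$. Let $e_k$ be the number of *stray* jobs of stage $k$, meaning those in no bin of that stage.

**Proposition 16 (Rigidity of a Stage).** $b_k=O(N^2)\,e_k$.

*Proof.* A bin holds at most four stage-$k$ jobs, and its room is less than the code of its pattern plus $1/2$. So the code of its content is at most that of its pattern. Call the bin *tight* if they are equal.

There are at most $n_k$ holes of each letter. At most $n_k$ holes have sign $+$, because for $k\ge1$ each of these uses a job $t^+$ of stage $k-1$. Comparing with a reference schedule, the pattern codes of all bins sum to at most the total code of the stage's jobs. The total deficit is thus at most the code of the stray jobs, and only $O(e_k)$ bins are not tight.

Adding at most four codes causes no carries in base $B$. A tight bin therefore has the letters and signs of one of its patterns. Its index sum is at most that of the pattern. This is trivial for output machines, and for other bins it holds because the slack is less than $\iota$.

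Give a job of index $j$ the weight $j(2N-j)$, and give the jobs $r^\pm,t^\pm$ weight zero. This function is strictly increasing and strictly concave on $\{0,\dots,N\}$. So a tight bin has at most the weight of its pattern, with equality only if it is good. The pattern weights of all bins sum to the total weight of the stage's jobs, since holes have pattern weight zero. The stray jobs and the bins that are not tight carry weight $O(N^2)e_k$. Hence at most $O(N^2)e_k$ tight bins are bad. ∎

Put $\lambda=2^{-N}/\rho$, $g=\lfloor\log_{1/\rho}N\rfloor$ and $\xi=\lambda^{g-1}$. Then $\xi=2^{-\Omega(N\log N)}$.

**Proposition 17 (Errors Stay Small).** *If $N$ is large enough, then $b_k\le\xi n_k$ for all $k$.*

*Proof.* We use induction on $k$. A stray job of stage $k$ is on a machine of some stage $h<k$, and such a machine holds at most $5\rho^{h-k}$ of them.

Suppose this machine is not a bad bin of any stage before $k$. It is not a hole of stage $k$, because the job is stray. So it is filled exactly to its speed by jobs of stages before $k$. Its remaining slack is too small for a stage-$k$ job unless $k-h>g$.

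Stage $h$ has at most $4n_{h+1}$ machines, and each of its bins is a machine of stage $h$ or $h-1$. Therefore
$$e_k\le\sum_{h<k}5\rho^{h-1-k}b_h+\sum_{h<k-g}20\rho^{h-k}n_{h+1}.$$
By the induction hypothesis, $e_k/n_k=O(\lambda\xi+\lambda^g)=O(\lambda\xi)$. Proposition 16 now gives $b_k/n_k=O(N^2\lambda)\,\xi\le\xi$. ∎

### D.3 The Initial Choice Propagates

Let $\alpha_{k,j}$ be the fraction of the machines $(u,j)$ of stage $k$ that are good and use their reference pattern.

For $j\ge1$, such machines of kind $(u,j-1)$ hold $\alpha_{k,j-1}2^jn_k$ of the $2^jn_k$ jobs $u_j$ of one sign. A machine $(u,j)$ needs a job of that same sign to use its other pattern. Hence
$$\alpha_{k,j}\ge\alpha_{k,j-1}-2^{-j}\xi.$$
The same count for index $0$, allowing for bad holes, gives $\alpha_{k,0}\ge\alpha_{k-1,N}-2\xi$, where $\alpha_{-1,N}=1$. Each stage thus loses at most $3\xi$.

Choose $K=\lfloor1/(12\xi)\rfloor-1$. Then $\alpha_{K,N}\ge3/4$ in both instances. The two reference schedules use opposite patterns. So any two $(1+\varepsilon)$-approximate schedules use opposite patterns on at least half of the $n_{K+1}$ machines $(u,N)$ of stage $K$. They therefore differ on jobs of volume at least
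$$n_{K+1}\rho^KB^5\ge\lambda^{-K}B^5\ge2^KB^5.$$
The volume of $J^+\cup J^-$ is below $8B^5$. Since $K=2^{\Omega(N\log N)}$ and $N=\Theta(1/\varepsilon)$, Lemma 10 follows. ∎

## E Stable Scheduling of a Bounded Range of Sizes

In this section we prove Lemma 5, using the Steinitz lemma in the manner of [5]. That lemma [7] states that vectors in $\mathbb R^d$ of norm at most $\Lambda$ with sum zero can be ordered so that all partial sums have norm at most $d\Lambda$.

Scale so that $u=1$. Balance returns the extension minimizing $\sum_i(\ell_i/s_i)^r$, where $\ell_i$ is the load of machine $i$ and $r=\lceil2\varepsilon^{-1}\ln(2m)\rceil$. Ties are broken lexicographically, machine by machine. Since $m^{1/r}\le1+\varepsilon$, the makespan bound holds.

Let $x,x'$ be the placements of the free jobs before and after adding one free or fixed job, and let $\ell_i,\ell'_i$ be the total loads. On each machine, regard the jobs of $x'-x$ as signed items. Include the new job as a positive item if it is fixed there.

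We split the items on machine $i$ into *parcels* of at most $2Q+1$ items, each with sum zero or of the sign of $\ell'_i-\ell_i$. By symmetry, assume $\ell'_i\ge\ell_i$. While a negative item remains, start a list with it. Append a positive item when the running sum is negative, and a negative item when it is positive. All running sums lie in $[-Q,Q]$, so within $2Q+1$ items one of two things happens:

- A running sum repeats, counting the initial zero. We remove the segment between the repetitions as a parcel and start again.
- The running sum is positive and no negative item is left. The list becomes a parcel.

The remaining positive items become singleton parcels.

Associate with each parcel its signed vector of free-job counts in $\mathbb Z^d$. If the new job is free, add the negative of its unit vector to this family and mark it. Otherwise mark the parcel containing the new job. The family sums to zero.

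Suppose it has more than $(2d(2Q+1)+1)^d$ members. By the Steinitz lemma, two partial sums coincide, which splits the family into two nonempty parts of sum zero. The part without the marked member defines a change $z\ne0$ such that $x+z$ and $x'-z$ are feasible for their respective inputs. The load change of $z$ on machine $i$ lies between $0$ and $\ell'_i-\ell_i$. By convexity the sum of the two objective values does not increase, so both new solutions are optimal. But one of $z$ and $-z$ is lexicographically negative, which contradicts the tie-breaking.

Hence $x$ and $x'$ differ in at most $\Gamma=(2dQ)^{O(d)}$ jobs, which proves stability. Given $x$, we find $x'$ by dynamic programming over the machines, with the accumulated change in $[-\Gamma,\Gamma]^d$ as the state. Adding the jobs one at a time gives the stated run time. ∎
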